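\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\hk}{\mathsf p}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Leb}{Leb}

\title{\textbf{Small-Noise Speed of Wright--Fisher Fronts\\ with Non-Lipschitz Drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

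\begin{document}
\maketitle

\begin{abstract}
\noindent We consider fronts of the stochastic reaction-diffusion equation
\[
\partial_tu=\tfrac12\Delta u+f(u)+\sigma\sqrt{u(1-u)}\,\dot W,
\]
where $f(0)=f(1)=0$ and $f(u)\sim au^p$ at the origin for some $p\in(0,1)$. We show that the front has a finite speed, and that this speed is asymptotic to $c_p\,a^{1/(1+p)}\sigma^{-2(1-p)/(1+p)}$ as $\sigma\downarrow0$. The constant $c_p$ depends only on $p$: it is the speed of super-Brownian motion with drift $Y^p$. Earlier work gave the order of magnitude when $p\ge1/2$. For $p<1/2$ the speed was not known to be finite.

The proof localizes the recursive cozero set estimate of Mytnik and Weinberger, and uses it to obtain matching upper and lower finite-size criteria for the speed. It also gives a compact interface and a finite speed for discontinuous drifts.
\end{abstract}

\section{Introduction}
This article determines the small-noise asymptotics of the front speed for the equation
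\begin{equation}\label{eq:WF}
\partial_tu_t(x)=\frac12\Delta u_t(x)+f(u_t(x))+\sigma\sqrt{u_t(x)(1-u_t(x))}\,\dot W(t,x),\quad x\in\R,\ t\ge0,
\end{equation}
when the drift has a power singularity at the origin. Here $u$ takes values in $[0,1]$, $\dot W$ is space-time white noise, and $u_0$ equals one far to the left and zero far to the right. The model case is $f(u)=u^p(1-u)$ with $0<p<1$. Without noise, this drift makes the solution converge to one uniformly on the line, so there is no front. We prove that for every $\sigma>0$ the right edge of the support moves at a finite speed $V(f,\sigma)$, and that
\begin{equation}\label{eq:intro}
\lim_{\sigma\downarrow0}\sigma^{2\frac{1-p}{1+p}}\,V(f,\sigma)=c_p\in(0,\infty).
\end{equation}
The limit does not depend on the values of $f$ away from the origin. It is the speed of
\begin{equation}\label{eq:Y}
\partial_tY_t(x)=\frac12\Delta Y_t(x)+Y_t(x)^p+\sqrt{Y_t(x)}\,\dot W(t,x),
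\end{equation}
which describes \eqref{eq:WF} near the tip of the front.

Fronts of \eqref{eq:WF} were first studied for Lipschitz drifts. Tribe \cite{Tribe95} proved that the interface is compact when $f=0$, and Mueller and Sowers \cite{MS95} constructed random travelling waves for $f(u)=u(1-u)$. In the latter case the speed has a finite limit as $\sigma\downarrow0$. The correction predicted by Brunet and Derrida \cite{BD97} was bounded by Conlon and Doering \cite{CD05} and established by Mueller, Mytnik and Quastel \cite{MMQ11}.

A second line of work uses the Dawson--Girsanov theorem, which requires $|f(u)|\le C\sqrt{u(1-u)}$. Under this condition Mueller, Mytnik and Ryzhik \cite{MMR21} proved that the interface is compact and has a finite speed. The result closest to ours is due to Barnes, Mytnik and Sun \cite{BMS24}. For nonnegative $f$ in this class that are comparable to $u^p$ at the origin, with $p\in[1/2,1)$, they showed that the quantity in \eqref{eq:intro} stays between two positive constants. Their upper bound applies Girsanov's theorem on short time intervals, and their lower bound compares $f$ with a Lipschitz drift. The existence of the limit, and the whole range $p<1/2$, remained open.

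Outside the Girsanov class, duality has given weak well-posedness. It was proved for $u^p(1-u)$ and related drifts in \cite{BMS25}, and for a large class of measurable drifts by Koskela and Tough \cite{KT26}. Mytnik and Weinberger \cite{MW25} obtained a corresponding result for super-Brownian motion. These theorems do not address the speed of the front.

Our starting point is the proof in \cite{MW26} that super-Brownian motion with drift $b_1\one_{X>0}$ has compact support. There the solution is split into layers, each fed by the cozero set of the one before. The expected size of each cozero set is bounded by that of its predecessor, through a singular solution of the log-Laplace equation whose mass $t^{-1/2}$ is integrable in time. Wright--Fisher noise has no branching property, so we run this recursion on the cozero sets of a single solution in a sequence of nested rectangles. The outcome is that a solution which is small on a rectangle usually vanishes on a smaller one. After rescaling, this holds uniformly in $\sigma$, and it allows us to pass statements about supports from \eqref{eq:Y} to \eqref{eq:WF}.

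It remains to exchange the limits $t\to\infty$ and $\sigma\downarrow0$. We show that the speed of \eqref{eq:Y} can be certified in finite time, both from above and from below. The upper criterion is a restart argument in the spirit of \cite{CD05,MMR21}, with an exponential profile in place of the Heaviside function. The lower criterion follows the block method of \cite{BG90,MT94}. The two are linked by a version of the square-root trick from percolation, which is available because $x\mapsto x^p$ is subadditive.

\paragraph{Organization}
Section~\ref{sec:main} contains the results. In Section~\ref{sec:rescale} we rescale the equation and collect moment bounds, and in Section~\ref{sec:limit} we establish the basic properties of \eqref{eq:Y}. Section~\ref{sec:cozero} contains the cozero set recursion. We use it in Section~\ref{sec:edge} to bound the support and prove Theorem~\ref{th:speed}. Section~\ref{sec:growth} describes the growth of \eqref{eq:Y} behind the front. Proposition~\ref{prop:cp} is proved in Section~\ref{sec:cp} and Theorem~\ref{th:main} in Section~\ref{sec:proof}.

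\subsection{Notation}
\begin{enumerate}
\item $\hk_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ is the heat kernel, $S_t$ is its semigroup, and $\la g,\phi\ra=\int g\phi\,dx$.
\item $\mathcal E$ is the set of Borel functions $g\ge0$ on $\R$ with $g(x)\le Ce^{C|x|}$ for some $C$.
\item $R(g)=\sup\{x:g(x)>0\}$ and $L(g)=\inf\{x:g(x)<1\}$. For a process $X$ we put $R_t^*(X)=\sup_{s\le t}R(X_s)$.
\item $Q(t,x)=[t-2,t]\times[x-2,x+2]$. For a function $U$ on a rectangle $Q$, $[U]_Q$ is its H\"older seminorm of order $1/5$ in the Euclidean metric, and $\|U\|_Q=\sup_Q|U|+[U]_Q$.
\item Throughout, $k=100$, and $\|\cdot\|_k$ is the norm of $L^k(\bbP)$. For $p\in(0,1)$ we write $q=1/(1-p)$.
\end{enumerate}
Constants denoted by $C$ may change from line to line.

\section{Main Results}\label{sec:main}
We use the same notion of solution for all the equations below.

\begin{definition}
A weak solution of $\partial_tX=\frac12\Delta X+F(X)+\varsigma(X)\dot W$ with $X_0\in\mathcal E$ is a nonnegative adapted random field, defined together with a white noise on some filtered probability space, such that $X_t=S_tX_0+U_t$, where
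\[
U_t(x)=\int_0^tS_{t-s}F(X_s)(x)\,ds+\int_0^t\!\!\int_\R\hk_{t-s}(x-y)\varsigma(X_s(y))\,W(ds\,dy)
\]
is continuous on $[0,\infty)\times\R$. We also require that, for some $\lambda$ and all $T$, $\sup_{t\le T,\,x\in\R}e^{-\lambda|x|}X_t(x)<\infty$ almost surely. Solutions of \eqref{eq:WF} are required to be at most one.
\end{definition}

We assume that $f\colon[0,1]\to\R$ is Borel and that, for some $C_f<\infty$,
\begin{equation}\label{eq:f}
f(0)=f(1)=0,\qquad -C_fu\le f(u)\le C_f(1-u).
\end{equation}
By \cite[Theorem 1.1]{KT26}, the two inequalities imply that \eqref{eq:WF} has a weak solution, unique in law, for every Borel $u_0\colon\R\to[0,1]$. Our first result needs no continuity of $f$.

\begin{theorem}\label{th:speed}
Assume \eqref{eq:f}, and let $\sigma>0$, $L(u_0)>-\infty$ and $R(u_0)<\infty$. Then
\[
\E\Big[\sup_{s\le t}\big(|L(u_s)|+|R(u_s)|\big)\Big]<\infty,\quad t>0.
\]
There is a constant $V(f,\sigma)$, independent of $u_0$, such that $R(u_t)/t\to V(f,\sigma)$ in $L^1$ as $t\to\infty$. Moreover, for an absolute constant $B_0$,
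\[
|V(f,\sigma)|\le B_0\max\{\sigma^2,\ \|f\|_\infty\sigma^{-2}\}.
\]
\end{theorem}

The next statement defines the constant in \eqref{eq:intro}.

\begin{proposition}\label{prop:cp}
Let $p\in(0,1)$. Equation \eqref{eq:Y} with $Y_0=\one_{(-\infty,0)}$ has a weak solution, which is unique in law. There is $c_p\in(0,\infty)$ such that $R(Y_t)/t\to c_p$ in probability.
\end{proposition}

We can now state the main theorem.

\begin{theorem}\label{th:main}
Assume \eqref{eq:f}. Suppose that $f$ is positive on some interval $(0,u_*]$ and regularly varying at $0$ with index $p\in(0,1)$. Choose $\delta_\sigma\to0$ such that $\delta_\sigma f(\delta_\sigma)\sim\sigma^4$ as $\sigma\downarrow0$. Then
\[
V(f,\sigma)\sim c_p\,\frac{\sigma^2}{\delta_\sigma},\quad\sigma\downarrow0.
\]
In particular, if $f(u)\sim au^p$ as $u\downarrow0$ with $a>0$, then
\[
\lim_{\sigma\downarrow0}\sigma^{2\frac{1-p}{1+p}}\,V(f,\sigma)=c_p\,a^{\frac1{1+p}}.
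\]
\end{theorem}

\begin{rmk}
Away from the origin $f$ may be discontinuous and may change sign. Letting $p\downarrow0$ shows that the power $\sigma^{-2}$ in Theorem~\ref{th:speed} cannot be improved. We do not have a closed formula for $c_p$, and we do not treat the indices $p=0$ and $p=1$ in Theorem~\ref{th:main}.
\end{rmk}

\section{Rescaling and Moment Estimates}\label{sec:rescale}
Let $\delta\in(0,1]$ and $\ell=\delta/\sigma^2$. If $u$ solves \eqref{eq:WF}, then $X_t(x)=\delta^{-1}u_{\ell^2t}(\ell x)$ solves
\begin{equation}\label{eq:X}
\partial_tX=\tfrac12\Delta X+F(X)+\sqrt{X(1-X/K)}\,\dot W,\qquad0\le X\le K,
\end{equation}
with
\begin{equation}\label{eq:scaling}
K=1/\delta,\qquad F(x)=\delta\sigma^{-4}f(\delta x).
\end{equation}
We call $(F,K)$ \emph{admissible} if it arises in this way from a drift satisfying \eqref{eq:f}, or if $K=\infty$ and $F(x)=x^p$. Our estimates depend on the pair only through constants $b\ge1$ and $r\in[1/2,1)$ for which
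\begin{equation}\label{eq:br}
|F(x)|\le b(1+x^r)\one_{x>0}.
\end{equation}
We extend $X$ and $U$ by zero to negative times.

\begin{lemma}\label{lem:moments}
Let $X$ be a weak solution of an equation whose drift satisfies \eqref{eq:br} and whose noise coefficient satisfies $\varsigma(x)^2\le x$. For $T,\Lambda>0$ there is $C=C(b,T,\Lambda)$ such that the following hold for $t\le T$ and $x\in\R$.
\begin{enumerate}
\item[(i)] With $\mu_t(y)=\sup_{s\le t}\E[\one_{X_s(y)>0}(1+X_s(y)^{rk})]$,
\begin{equation}\label{eq:holder}
\E\|U\|_{Q(t,x)}^k\le C(t\wedge1)\int_\R e^{-\Lambda|x-y|}\mu_t(y)\,dy.
\end{equation}
\item[(ii)] If $w\ge1$, $X_0\le w$ and $w(y)\le e^{\Lambda|y-y'|}w(y')$ for all $y,y'$, then
\begin{equation}\label{eq:moments}
\|X_t(x)\|_k\le Cw(x),\qquad\E\|U\|_{Q(t,x)}^k\le Cw(x)^{rk}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $z=(s,y)$ let $\hk_z(s',y')=\hk_{s-s'}(y-y')\one_{0<s'<s}$. For $z,z'\in Q(t,x)$, both $\iint|\hk_z-\hk_{z'}|$ and $\iint|\hk_z-\hk_{z'}|^2$ are at most $C|z-z'|^{1/2}$. Put $m(z)=\iint(\hk_z+\hk_z^2)(s',y')\mu_t(y')\,dy'ds'$. The Burkholder--Davis--Gundy and Jensen inequalities give
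\[
\E|U(z)|^k\le Cm(z),\qquad\E|U(z)-U(z')|^k\le C|z-z'|^{k/4-1/2}\big(m(z)+m(z')\big).
\]
Since $k/4-1/2=24.5>0.24k$, the $k$-th power of the norm of $U$ in the Sobolev space $W^{0.24,k}(Q(t,x))$ has expectation at most $C\int_{Q(t,x)}m$. This space embeds in the H\"older space of order $0.24-2/k>1/5$. As $m$ vanishes at negative times, $\int_{Q(t,x)}m$ is bounded by the right-hand side of \eqref{eq:holder}. This proves (i).

The first bound in \eqref{eq:moments} is the usual consequence of linear growth of the coefficients, obtained by localization and Gronwall's lemma as in \cite{Shiga94}. The second follows from the first and from (i), applied with $(k+1)\Lambda$ in place of $\Lambda$.
\end{proof}

In particular, a family of such solutions with common $b,r,w$ is tight in $C((0,\infty)\times\R)$. If the initial conditions converge pointwise and the coefficients converge locally uniformly to continuous functions, every limit point solves the limiting equation.

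We say that an equation is \emph{monotone} if solutions with ordered initial conditions can be coupled so as to remain ordered. For Lipschitz coefficients, strong solutions driven by the same noise are ordered with respect to both the initial condition and the drift \cite[Corollary 2.4]{Shiga94}. This extends to initial conditions in $\mathcal E$ by approximation.

\begin{lemma}\label{lem:monotone}
For an admissible pair with $K<\infty$, equation \eqref{eq:X} is monotone and its solution is a strong Markov process.
\end{lemma}

\begin{proof}
The strong Markov property follows from well-posedness of the martingale problem \cite[Section 4.4]{EK86}. For monotonicity, consider \eqref{eq:WF} with the drifts $C_f(h(u)-u)$, where $h\colon[0,1]\to[0,1]$ is Borel. These are exactly the drifts satisfying the two inequalities in \eqref{eq:f}. If $h$ is continuous, monotonicity follows from Lipschitz approximation and uniqueness in law. By \cite[Theorem 1.3]{KT26}, pointwise convergence of drifts in this class implies locally uniform convergence in law of the solutions. Hence the set of $h$ for which the equation is monotone is closed under pointwise limits, and so it contains every Borel $h$.
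\end{proof}

\section{Super-Brownian Motion with Power Drift}\label{sec:limit}
Fix $p\in(0,1)$. For $j\ge1$, let $Y^{(j)}$ be the strong solution of the equation with drift $\min(jx,x^p)$ and noise coefficient $\min(jx,\sqrt x)$. We call a sequence of admissible pairs $(F_n,K_n)$ \emph{approximating} if the $K_n$ are finite and tend to infinity, $F_n(x)\to x^p$ locally uniformly on $[0,\infty)$, and \eqref{eq:br} holds with $b,r$ independent of $n$.

\begin{proposition}\label{prop:Y}
Let $g\in\mathcal E$.
\begin{enumerate}
\item[(i)] Equation \eqref{eq:Y} with $Y_0=g$ has a weak solution, and its law $\bbP_g$ is unique. The equation is monotone, and its solution is strong Markov and stochastically dominates super-Brownian motion without drift.
\item[(ii)] The processes $Y^{(j)}$ started from $g$ converge in law to $Y$ in $C((0,\infty)\times\R)$. So do the solutions $X^n$ of \eqref{eq:X} started from $g\wedge K_n$, for any approximating sequence.
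\item[(iii)] For $g_1,g_2\in\mathcal E$, $t>0$ and lower semicontinuous $\phi\colon\R\to[0,\infty]$,
\[
\E_{g_1+g_2}\big[e^{-\la Y_t,\phi\ra}\big]\ge\E_{g_1}\big[e^{-\la Y_t,\phi\ra}\big]\,\E_{g_2}\big[e^{-\la Y_t,\phi\ra}\big].
\]
\item[(iv)] There is $m_0>0$, depending only on $p$, such that $\bbP_g(Y_1\equiv0)\ge2^{-1-\la g,1\ra/m_0}$.
\end{enumerate}
\end{proposition}

The proof uses approximate duality as in \cite{Mytnik98}, with dual processes of the type introduced in \cite{MW25}. For the drift $b_1\one_{x>0}$, counterparts of (iii) and (iv) appear in \cite{MW26}.

\begin{proof}
For a finite measure $\mu$, let $V_t\mu$ solve $\partial_tV=\frac12\Delta V-\frac12V^2$ with initial value $\mu$. The map $\mu\mapsto V_t\mu$ is increasing and subadditive, and $V_t\mu\le S_t\mu$ \cite[Lemmas 2.1 and 2.6]{Mytnik02}. Comparison with spatially constant solutions gives $V_t\mu\le2/t$. Write
\[
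x^p=\int_0^\infty(1-e^{-\lambda x})\,\nu(d\lambda),\qquad\nu(d\lambda)=\frac p{\Gamma(1-p)}\lambda^{-1-p}d\lambda.
\]
Let $\nu_n$ be the restriction of $\nu$ to $[1/n,n]$, so that $G_n(x)=\int(1-e^{-\lambda x})\nu_n(d\lambda)$ increases to $x^p$. Let $\phi\ge0$ be continuous with compact support. Let $Z=Z^n$ be the process that starts from $\phi$, jumps by $\lambda\delta_y$ at rate $Z_t(y)\,dy\,\nu_n(d\lambda)$, and follows the flow $V$ between jumps. It is dominated by a branching process with bounded jumps and bounded branching rate. Thus it does not explode, $\E Z_t\le e^{C_nt}S_t\phi$, and $\la Z_t,e^{\Lambda|\cdot|}\ra$ has all moments.

\emph{Step 1: bounds uniform in $n$.} By subadditivity, $Z_t$ is at most $V_t\phi$ plus the sum of $V_{t-s}(\lambda\delta_y)$ over the jumps $(s,y,\lambda)$ before time $t$. Hence
\[
\E Z_t\le V_t\phi+\int_0^t\kappa_{t-s}*\E Z_s\,ds,\qquad
\kappa_s(x)=\int\min\{\lambda\hk_s(x),2/s\}\,\nu(d\lambda)=Cs^{-\frac{1-p}2}\hk_{s/p}(x).
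\]
The singularity at $s=0$ is integrable, so the inequality can be iterated, one generation of jumps at a time. For all $\Lambda,T>0$ this gives
\begin{equation}\label{eq:Z1}
\sup_n\sup_{t\le T}\E Z_t^n(x)\le C(\phi,\Lambda,T)e^{-\Lambda|x|}.
\end{equation}
If $\phi\le\lambda$, then $V_t\phi\le\min(\lambda,2/t)$, and for $t\le1$ the same iteration gives
\begin{equation}\label{eq:Z2}
\E Z_t^n(x)\le\frac2t+C\int_0^t\frac{\min(\lambda,2/s)}{\sqrt{t-s}}\,ds\le\frac{C\log(2+\lambda)}t,
\end{equation}
where $C$ depends only on $p$.

\emph{Step 2: duality.} Let $X\ge0$ be independent of $Z$ and solve $\partial_tX=\frac12\Delta X+\gamma+\sqrt X\dot W$. Here $\gamma\ge0$ is predictable, and the $k$-th moments of $X$ and $\gamma$ grow at most exponentially in space, locally uniformly in time. We claim that
\begin{equation}\label{eq:duality}
\E e^{-\la X_T,\phi\ra}-\E e^{-\la X_0,Z_T\ra}
=\int_0^T\E\Big[e^{-\la X_s,Z_{T-s}\ra}\la G_n(X_s)-\gamma_s,Z_{T-s}\ra\Big]ds.
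\end{equation}
For $s,t\ge0$ and $\eps>0$, It\^o's formula and the compensation formula give, respectively,
\begin{align*}
\E e^{-\la X_{s+\eps},Z_t\ra}-\E e^{-\la X_s,V_\eps Z_t\ra}
&=-\int_0^\eps\E\Big[e^{-\la X_{s+a},V_{\eps-a}Z_t\ra}\la\gamma_{s+a},V_{\eps-a}Z_t\ra\Big]da,\\
\E e^{-\la X_s,Z_{t+\eps}\ra}-\E e^{-\la X_s,V_\eps Z_t\ra}
&=\int_0^\eps\E\iint Z_{t+a}(y)\Big[e^{-\la X_s,V_{\eps-a}(Z_{t+a}+\lambda\delta_y)\ra}\\
&\hspace{3.2cm}-e^{-\la X_s,V_{\eps-a}Z_{t+a}\ra}\Big]\nu_n(d\lambda)\,dy\,da.
\end{align*}
Take $T/\eps$ to be an integer. Subtract the second line from the first and sum over the multiples $s,t$ of $\eps$ with $s+t+\eps=T$. The left-hand side telescopes to that of \eqref{eq:duality}. As $\eps\downarrow0$ the integrands converge, because $X$ is continuous, $Z$ has no fixed jump times, and $V_a\mu$ converges weakly to $\mu$ as $a\downarrow0$. They are uniformly integrable by the moment bounds and the inequalities $V_a\mu\le S_a\mu$ and $0\le V_a(\mu+\lambda\delta_y)-V_a\mu\le\lambda\hk_a(\cdot-y)$. This proves \eqref{eq:duality}.

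\emph{Step 3: conclusions.} For any solution $Y$ of \eqref{eq:Y} started from $g$, \eqref{eq:Z1}, \eqref{eq:duality} and dominated convergence give
\begin{equation}\label{eq:laplace}
\E e^{-\la Y_T,\phi\ra}=\lim_{n\to\infty}\E e^{-\la g,Z_T^n\ra}.
\end{equation}
So the law of $Y_T$ is determined by $g$. Uniqueness in law and the strong Markov property follow \cite[Section 4.4]{EK86}. The remark after Lemma~\ref{lem:moments} now yields existence and (ii). The comparison statements in (i) are inherited from the Lipschitz approximations.

For (iii), apply \eqref{eq:duality} to the sum $X=Y^1+Y^2$ of independent solutions started from $g_1$ and $g_2$. Its drift satisfies $(Y^1)^p+(Y^2)^p\ge X^p\ge G_n(X)$, so the right-hand side is nonpositive. Letting $n\to\infty$ and using \eqref{eq:laplace} proves (iii) for continuous $\phi$ with compact support. The general case follows by monotone convergence.

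For (iv), let $\phi$ increase to the constant $\lambda$ in \eqref{eq:Z2} and \eqref{eq:laplace}. This gives
\[
\bbP_g\big(\la Y_t,1\ra>1/\lambda\big)\le C\la g,1\ra\,t^{-1}\log(2+\lambda),\quad t\le1.
\]
Let $m_i=m_0^{2^i}$ and suppose that $\la g,1\ra\le m_0$. By the Markov property, the probability that $\la Y_{1-2^{-i}},1\ra>m_i$ for some $i$ is at most $C\sum_{i\ge0}2^im_i\log(2+m_i^{-2})$. This is at most $1/2$ if $m_0$ is small. On the complementary event $Y_1\equiv0$, by continuity and Fatou's lemma. For general $g\ne0$ of finite mass, split $g$ into $\lceil\la g,1\ra/m_0\rceil$ equal summands and use (iii) with $\phi\equiv\infty$.
\end{proof}

\section{Local Cozero Set Estimates}\label{sec:cozero}
The following lemma is our version of the layer recursion of \cite{MW26}. The use of singular test functions to control supports goes back to Iscoe \cite{Iscoe88}, and the nested rectangles are arranged as in De Giorgi's iteration.

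\begin{lemma}\label{lem:cozero}
Let $X$ solve \eqref{eq:X} with $K\ge1$. Suppose that either $t>2$, or $t>0$ and $X_0=0$ on $[x_0-3,x_0+3]$. Let $Q=Q(t,x_0)$ and $Q'=[t-1,t]\times[x_0-1,x_0+1]$. Let $\eps\in(0,1/2]$ and $\beta\ge0$ satisfy
\[
F(x)\le\beta\one_{x>0}\ \text{ for }x\le\eps,\qquad128\pi\beta\sqrt{t\wedge2}\le1.
\]
Then, for an absolute constant $C$ and all $H\ge1$,
\[
\bbP\Big(X\not\equiv0\text{ on }Q',\ \sup_QX<\eps,\ [X]_Q<H\Big)\le CH^{10}\,\E\int_Q(X\wedge\eps).
\]
\end{lemma}

\begin{proof}
We may take $x_0=0$. Write $\mathfrak m=\E\int_Q(X\wedge\eps)$. Let $(r_n)_{n\in\Z}$ decrease from $2$ to $1$, with $d_n=r_n-r_{n+1}$ proportional to $(1+|n|)^{-2}$, and put $Q_n=[t-r_n,t]\times[-r_n,r_n]$. Let $\eta_n=d_n^4/(4C_0)$, where $C_0\ge1$ is the absolute constant in \eqref{eq:recursion} below.

For $n\le0$, let $\theta_n$ be the first time at which $X\ge\eps$ somewhere in $Q$. For $n\ge1$, let $\theta_n$ be the minimum of $\theta_{n-1}$ and the first time at which $X\ge\eta_n$ somewhere in $Q_n$. A first time is taken to be $t$ if the event does not occur. Define
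\[
A_n=\Leb\{(s,y)\in Q_n:\ s<\theta_n,\ X_s(y)>0\},\qquad J_n=\E A_n.
\]

\emph{Step 1: the recursion.} The function $\psi(s,y)=16/(s+y^2)$ satisfies
\begin{equation}\label{eq:psi}
-\partial_s\psi+\tfrac12\Delta\psi\le\tfrac14\psi^2,\qquad\int_0^a\!\!\int_\R\psi\,dy\,ds=32\pi\sqrt a.
\end{equation}
Let $\chi$ be a smooth cutoff on $(-\infty,t]\times\R$ that is supported in $Q_n$, equals one within distance $d_n/2$ of $Q_{n+1}$, and has derivatives of order $i\le2$ bounded by $Cd_n^{-i}$. Fix $(s',x)\in Q_{n+1}$ with $s'>0$. For $\iota>0$ and $s\le s'$ put $\phi_s(y)=\chi(s,y)\psi(s'+\iota-s,x-y)$. Wherever $\chi\ne1$ we have $s'-s+(x-y)^2\ge d_n^2/4$. Hence
\[
\partial_s\phi+\tfrac12\Delta\phi-\tfrac14\phi^2\le Cd_n^{-4}\one_{Q_n}.
\]
Before $\theta_n$, we have $X(1-X/K)\ge X/2$ and $F(X)\le\beta\one_{X>0}$ on $Q_n$. Apply It\^o's formula to $1-e^{-\la X_s,\phi_s\ra}$. This process vanishes up to time $(t-r_n)^+$, and we stop it at $s'\wedge\theta_n$. If $X_{s'}(x)>0$, then $\la X_{s'},\phi_{s'}\ra\to\infty$ as $\iota\downarrow0$. We obtain
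\[
\bbP\big(X_{s'}(x)>0,\ s'<\theta_n\big)\le\E\int_{Q_n}\one_{s<s'\wedge\theta_n}\Big(\beta\one_{X_s(y)>0}\,\psi(s'-s,x-y)+Cd_n^{-4}X_s(y)\Big)dy\,ds.
\]
Now integrate over $(s',x)\in Q_{n+1}$. Only $s'-s\le t\wedge2$ contributes. By \eqref{eq:psi} and the assumption on $\beta$,
\begin{equation}\label{eq:recursion}
J_{n+1}\le\tfrac14J_n+C_0d_n^{-4}\,\E\int_{Q_n}\one_{s<\theta_n}X_s(y)\,dy\,ds.
\end{equation}

\emph{Step 2: iteration.} For $n\le0$, the last expectation is at most $\mathfrak m$. Since $J_n\le8$ and $d_n^{-4}$ grows polynomially, iterating from $n=-\infty$ gives $J_0,J_1\le C\mathfrak m$. For $n\ge1$, that expectation is at most $\eta_nJ_n$, so $J_{n+1}\le J_n/2$. Therefore
\[
J_n\le C2^{-n}\mathfrak m,\quad n\ge0.
\]
On the event in the statement, there is a least $n\ge1$ such that $X\ge\eta_n$ at some point of $Q_n$, and then $\theta_{n-1}=t$. By the H\"older bound, $X$ is positive on the half-disc of radius $(\eta_n/H)^5$ that lies in the past of this point. The half-disc is contained in $Q_{n-1}$, so $A_{n-1}\ge(\eta_n/H)^{10}$. By Markov's inequality, the event has probability at most
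\[
H^{10}\sum_{n\ge1}\eta_n^{-10}J_{n-1}\le CH^{10}\mathfrak m.\qedhere
\]
\end{proof}

\section{Bounds on the Support and Proof of Theorem~\ref{th:speed}}\label{sec:edge}
The Heaviside function $K\one_{(-\infty,0)}$ is too large to give bounds that are uniform in $K$. Instead, for $a\ge1$ and $\lambda\in(0,1]$, we use the profile and the position
\[
\Psi_{a,\lambda}(x)=ae^{-\lambda x}\one_{x<0},\qquad\rho_{a,\lambda}(g)=\inf\{z:\ g\le\Psi_{a,\lambda}(\cdot-z)\}.
\]
For continuous $g$ the infimum is attained whenever it is finite, and
\begin{equation}\label{eq:rho}
\rho_{a,\lambda}(g)=\max\Big\{R(g),\ \frac1\lambda\log\sup_x\frac{e^{\lambda x}g(x)}a\Big\}.
\end{equation}
Note also that $\Psi_{a,\lambda}\le\Psi_{1,1}(\cdot-\log a)$.

\begin{proposition}\label{prop:support}
Let $X$ solve \eqref{eq:X} for an admissible pair satisfying \eqref{eq:br}.
\begin{enumerate}
\item[(i)] There is $B=B(b,r)$ such that, if $X_0\le\Psi_{1,1}(\cdot-z_0)$, then
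\[
\bbP\big(R_t^*(X)>z_0+B(1+t)+z\big)\le e^{-z/B},\quad t,z\ge0.
\]
\item[(ii)] If $X_0\le\Psi_{a,\lambda}$ and $T>0$, there is $C=C(b,r,a,\lambda,T)$ such that for $z\ge0$
\[
\bbP\big(\rho_{a,\lambda}(X_T)>z\big)+\E\Big[\sup_{x\le-z}e^{\lambda x}|U_T(x)|\Big]\le Ce^{-z/C}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a short time.} Let $X_0\le\Psi_{1,1}$, and let $t_*\le1$ satisfy $256\pi b\sqrt{t_*}\le1$. The constants in this step do not depend on $t_*$. Put $\mu=\mu_{t_*}$ and
\[
\omega(x)=\bbP\big(X\not\equiv0\text{ on }[0,t_*]\times[x-1,x+1]\big).
\]
Let $x\ge3$ and $Q=Q(t_*,x)$. Lemma~\ref{lem:cozero}, with $\eps=1/2$, $\beta=2b$ and $H=1$, gives
\[
\omega(x)\le C\,\E\int_QX+2^k\,\E\|X\|_Q^k.
\]
We also have $\mu(x)\le2\omega(x)+\E\|X\|_Q^k$ and $\E\int_QX\le t_*\int_{x-2}^{x+2}\mu$. Moreover $\|S_\cdot X_0\|_Q\le Ce^{-x}$. Together with \eqref{eq:holder}, these bounds yield
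\begin{equation}\label{eq:closure}
\omega(x)+\mu(x)\le Ce^{-kx}+Ct_*\int_\R e^{-2k|x-y|}\mu(y)\,dy.
\end{equation}
By \eqref{eq:moments}, $\mu(x)\le C(1+e^{-kx})$ on $\R$, so \eqref{eq:closure} also holds for $x<3$. Fix $t_*$ so small that the integral operator in \eqref{eq:closure} multiplies each of the functions $1$ and $e^{-kx}$ by at most $1/2$. Iteration gives $\mu(x)\le Ce^{-kx}$, and then $\omega(x)\le Ce^{-kx}$. Summing over $x=z+1,z+2,\dots$, we get
\begin{equation}\label{eq:short}
\bbP\big(R_{t_*}^*(X)>z\big)\le Ce^{-z},\quad z\ge0.
\end{equation}

\emph{Step 2: the height.} Let $X_0\le\Psi_{a,\lambda}$. Apply \eqref{eq:moments} with $w(x)=1+ae^{-\lambda x}$ and sum over unit intervals. Since $r<1$ and $S_TX_0(x)\le ae^{\lambda^2T/2-\lambda x}$, we obtain for $z\ge0$
\[
\E\sup_{x\le-z}e^{\lambda x}|U_T(x)|\le Ce^{-\lambda(1-r)z},\qquad\E\sup_{x\le z}e^{\lambda x}X_T(x)\le Ce^{\lambda z}.
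\]
By \eqref{eq:rho} and Markov's inequality,
\begin{equation}\label{eq:rhoR}
\bbP\big(\rho_{a,\lambda}(X_T)>2z\big)\le\bbP\big(R(X_T)>z\big)+Ce^{-\lambda z}.
\end{equation}

\emph{Step 3: all times.} In the setting of (i), let $z_{i+1}$ be the largest of $z_i$, $\rho_{1,1}(X_{(i+1)t_*})$ and $R^*_{(i+1)t_*}(X)$. Then $X_{it_*}\le\Psi_{1,1}(\cdot-z_i)$. By the Markov property, \eqref{eq:short} and \eqref{eq:rhoR}, there is $C=C(b,r)$ with
\[
\E\big[e^{(z_{i+1}-z_i)/C}\,\big|\,\mathcal F_{it_*}\big]\le2.
\]
The exponential Chebyshev inequality proves (i). Part (ii) follows from (i) and Step 2.
\end{proof}

The same restart gives a finite-time upper bound for the speed.

\begin{lemma}\label{lem:restart}
Fix an admissible pair and $a,\lambda,T$. Let $\bar X$ be the solution started from $\Psi_{a,\lambda}\wedge K$. If $v>\E[\rho_{a,\lambda}(\bar X_T)^+]/T$, then
\[
\lim_{t\to\infty}\ \sup_{X_0\le\Psi_{a,\lambda}}\bbP\big(R_t^*(X)>vt\big)=0.
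\]
\end{lemma}

\begin{proof}
Let $z_0=0$ and $z_{i+1}=z_i\vee\rho_{a,\lambda}(X_{(i+1)T})$. By monotonicity, the conditional law of $z_{i+1}-z_i$ given $\mathcal F_{iT}$ is dominated by the law of $\rho_{a,\lambda}(\bar X_T)^+$. Hence $z_i$ is stochastically dominated by a sum of $i$ independent copies of this variable. By Proposition~\ref{prop:support}, the variables $\sup_{iT\le s\le(i+1)T}R(X_s)-z_i$ have uniformly exponential upper tails. The law of large numbers and a union bound complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:speed}]
Take $\delta=\min\{1,\sigma^4/\|f\|_\infty\}$ in \eqref{eq:scaling}. Then \eqref{eq:br} holds with $b=1$ and $r=1/2$, and $X_0$ lies below a translate of $\Psi_{1,1}$. Let $B_0=B(1,1/2)$. Proposition~\ref{prop:support}(i) gives
\[
\E[R_t^*(u)^+]\le C+B_0\sigma^2\delta^{-1}t.
\]
The field $1-u_t(-x)$ solves \eqref{eq:WF} with drift $-f(1-u)$, which also satisfies \eqref{eq:f}. So the same bound holds for $\sup_{s\le t}(-L(u_s))^+$. Since $L\le R$, the first assertion follows.

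Now let $u_0=\one_{(-\infty,0)}$. We have $u_s\le\one_{(-\infty,R(u_s))}$, so the Markov property and monotonicity show that $\E R(u_t)$ is subadditive in $t$. It is also locally bounded. Hence $\E R(u_t)/t$ converges to a limit $V$, and $|V|\le B_0\sigma^2/\delta$.

For fixed $T$, the variable $R(u_t)$ is stochastically dominated by a sum of $\lfloor t/T\rfloor$ independent copies of $R(u_T)$ and one copy of $R_T^*(u)$. Letting $t\to\infty$ and then $T\to\infty$ gives $\E(R(u_t)/t-V)^+\to0$. Together with the convergence of the means, this is convergence in $L^1$. A general $u_0$ lies between two translates of $\one_{(-\infty,0)}$, and monotonicity applies.
\end{proof}

\section{Growth behind the Front}\label{sec:growth}
We show that, in the limiting equation, a large amount of mass grows to height of order $t^q$ on an interval of length of order $t$.

\begin{proposition}\label{prop:growth}
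There is $c_1\in(0,1]$ with the following property. For every $\eps>0$ there are $m,t_0<\infty$ such that, for every interval $I$, every $g\in\mathcal E$ with $\int_Ig\ge m$, and every $t\ge t_0$,
\[
\bbP_g\big(\text{there is }x\in I\text{ with }Y_t\ge c_1t^q\text{ on }[x-c_1t,x+c_1t]\big)\ge1-\eps.
\]
\end{proposition}

\begin{proof}
We first find $c_2>0$ such that, for every $\eps>0$ and all sufficiently large $\ell$,
\begin{equation}\label{eq:fromblock}
\liminf_{t\to\infty}\bbP_{\ell\one_{[-\ell,\ell]}}\big(Y_t\ge c_2t^q\text{ on }[-c_2t,c_2t]\big)\ge1-\eps.
\end{equation}
The event is closed. By Proposition~\ref{prop:Y}(ii), it suffices to treat the strong solutions $Y^{(j)}$, with bounds that are uniform in $j$.

\emph{Step 1: one block.} For $h\ge1$ put $s_h=h^{(1-p)/2}$. We say that there is an \emph{$h$-seed} at $(t,x)$ if $Y_t^{(j)}\ge h$ on $[x-s_h,x+s_h]$. The field $h^{-1}Y^{(j)}_{t+s_h^2\cdot}(x+s_h\,\cdot)$ solves an equation with drift at least $\min(z,z^p)$ and with a Lipschitz noise coefficient bounded by $h^{-1/4}\sqrt z$.

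Since $\min(z,z^p)\ge\frac z6(1-\frac z6)$, the solution of $\partial_tz=\frac12\Delta z+\min(z,z^p)$ with $z_0=\one_{[-1,1]}$ has lower limit at least $6$ as $t\to\infty$, uniformly on compact sets \cite{AW78}. We can therefore fix $\tau$ and $M_0$ such that the solution on $[-M_0,M_0]$ with zero boundary values is at least $5$ on $[\tau,5\tau]\times[-3,3]$.

Add the rescaled noise term to this Dirichlet problem, and let $E_h(t,x)$ be the event that the resulting solution is at least $4$ on $[\tau,5\tau]\times[-3,3]$. The supremum of the stochastic convolution has $L^k$ norm at most $Ch^{-1/4}$, and the drift is Lipschitz. Gronwall's lemma thus gives
\begin{equation}\label{eq:blockprob}
\bbP(E_h(t,x)^c)\le Ch^{-25}.
\end{equation}
The event $E_h(t,x)$ depends only on the noise in $[t,t+5\tau s_h^2]\times[x-M_0s_h,x+M_0s_h]$. Suppose that it occurs and that there is an $h$-seed at $(t,x)$. Comparison with the Dirichlet problem, as in \cite{MT94}, shows that
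\begin{equation}\label{eq:blockeffect}
Y^{(j)}\ge4h\quad\text{on }[t+\tau s_h^2,\,t+5\tau s_h^2]\times[x-3s_h,\,x+3s_h].
\end{equation}
In particular, at time $t+\tau s_h^2$ there are $h$-seeds at $x\pm s_h$ and a $4h$-seed at $x$.

\emph{Step 2: spreading.} Fix a large $h_0$ and write $s=s_{h_0}$. For $i+n$ even, declare the two bonds from $(i,n)$ to $(i\pm1,n+1)$ open if $E_{h_0}(n\tau s^2,is)$ occurs. The range of dependence does not depend on $h_0$. By \eqref{eq:blockprob} and \cite{LSS97}, for large $h_0$ the open bonds dominate independent oriented percolation with parameter $0.9$.

We use the following facts about this supercritical percolation \cite[Sections 3, 8 and 10]{Durrett84}. The cluster of a set $D$ dies out with probability at most $Ce^{-|D|/C}$. By self-duality, the process started from all sites misses $D$ at level $n$ with at most the same probability. If the cluster of one site survives, its edges have speeds $\pm\alpha$ with $\alpha>0$, and between its edges it agrees with the process started from all sites.

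Take $n=\lfloor t/(2\tau s^2)\rfloor$ and $t'=n\tau s^2$. If $\ell\ge h_0$, there are seeds at time zero at all sites with $|i|\le\ell/s-1$. It follows that there is $c_3>0$, independent of $\eps$, for which the following holds with probability at least $1-\eps$ when $\ell$ and then $t$ are large: every subinterval of $[-c_3t,c_3t]$ of length $t^{1/10}$ contains a point of $s\Z$ that carries an $h_0$-seed at time $t'$. This event belongs to $\mathcal F_{t'}$. We condition on $\mathcal F_{t'}$ and assume that it occurs.

\emph{Step 3: growing.} Let $h_i=4^ih_0$, $t_0'=t'$ and $t'_{i+1}=t'_i+\tau s_{h_i}^2$. Call a seed at $(t',x)$ \emph{good} if $E_{h_i}(t_i',x)$ occurs for all $i$ with $s_{h_i}\le t^{1/10}$. By \eqref{eq:blockprob}, this has probability at least $1/2$ if $h_0$ was chosen large enough. Seeds more than $2M_0t^{1/10}$ apart are good independently. Hence, with probability tending to one, every subinterval of $[-c_3t,c_3t]$ of length $t^{1/5}$ contains a good seed.

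If $s_{h_i}>t^{1/10}$, then $h_i>t^{1/5}$. By \eqref{eq:blockprob}, all the remaining events $E_{h_i}(t_i',x)$, for all the $O(t)$ seeds, occur with probability $1-O(t^{-4})$. In that case \eqref{eq:blockeffect} applies at every stage to every good seed. Choose $i$ with $t'_{i+1}\le t<t'_{i+2}$. Then $t\le t_i'+5\tau s_{h_i}^2$, and $s_{h_i}^2$ is comparable to $t$. Thus $Y_t^{(j)}\ge h_i=s_{h_i}^{2q}\ge t^q/C$ within distance $\sqrt t/C$ of each good seed. These intervals cover $[-c_3t,c_3t]$, which proves \eqref{eq:fromblock}.

\emph{Step 4: producing the initial block.} By monotonicity we may assume that $g$ is supported in $I$ and has mass $m$. By Proposition~\ref{prop:Y}(i), $Y_s$ dominates super-Brownian motion at time $s$. The latter is a Poisson sum of clusters whose roots $x$ have intensity $2s^{-1}g(x)dx$. The cluster rooted at $x$ has density $\sqrt s\,\zeta((\cdot-x)/\sqrt s)$, where $\zeta$ is a random continuous function, nonnegative and not identically zero, whose law does not depend on $s$ or $x$ \cite[Sections II.7 and III.4]{Perkins02}.

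Choose $\iota>0$ such that, with positive probability, $\zeta\ge\iota$ on some subinterval of $[-1/\iota,1/\iota]$ of length $2\iota$. Take $s=(\ell/\iota)^2$. If $m$ is large, then with probability at least $1-\eps$ we have $Y_s\ge\ell$ on an interval of length $2\ell$ within distance $\ell/\iota^2$ of $I$. The Markov property and \eqref{eq:fromblock} now give the claim, with $c_1=\min(c_2,1)/2$ and with $3\eps$ in place of $\eps$.
\end{proof}

\section{The Limiting Speed -- Proof of Proposition~\ref{prop:cp}}\label{sec:cp}
We restart from a profile of height $T^q$ that varies on the spatial scale $T$. By Proposition~\ref{prop:growth}, the process can rebuild a fixed fraction of such a profile in a small fraction of the time $T$. This is what makes the upper and lower criteria match. Set
\[
c_0=c_1/2,\qquad A=2\cdot4^q,\qquad\theta=c_0^{-1}\log A.
\]
For $T\ge\theta^2$ define
\[
\Psi_T=\Psi_{AT^q,\,\theta/T},\qquad\rho_T=\rho_{AT^q,\,\theta/T},\qquad w(x)=1+Ae^{-\theta x/T}.
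\]
For the solution $Y$ of \eqref{eq:Y} started from $\Psi_T$, put
\[
\xi_T=\max\Big\{\frac{\rho_T(Y_T)}T,\ c_0\Big\},\qquad c=\liminf_{T\to\infty}\E\xi_T.
\]
By Proposition~\ref{prop:support}(i), $R_T^*(Y)/T$ is bounded in $L^2$.

\begin{lemma}\label{lem:height}
Let $Y_0=\Psi_T$. There is a random variable $\mcN=\mcN_T\ge0$, with $\E\mcN_T\to0$ as $T\to\infty$, such that
\begin{gather}
Y_t(x)\le(4+\mcN)^qT^qw(x),\quad t\le T,\ x\in\R,\label{eq:height}\\
R(Y_T)/T\le\xi_T\le\max\{R(Y_T)/T,\ c_0\}+C\mcN.\label{eq:xiR}
\end{gather}
\end{lemma}

\begin{proof}
We have $Y_0\le T^qw$, $S_tw\le2w$ for $t\le T$, and $1+pq=q$. Let $N$ be the stochastic convolution in the mild form of \eqref{eq:Y}. The number $m=\sup_{t\le T,\,x}\|Y_t(x)\|_k/(T^qw(x))$ is finite by \eqref{eq:moments}. The mild form gives
\[
m\le2+2m^p+CT^{1/4-q/2}m^{1/2},
\]
so $m$ is bounded uniformly in $T$. Also $w(y)\le e^{|x-y|/\sqrt T}w(x)$. Hence, for $z,z'$ in a unit square of $[0,T]\times\R$ located at $x$,
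\[
\|N(z)\|_k^2\le CT^{q+1/2}w(x),\qquad\|N(z)-N(z')\|_k^2\le CT^{q+1/2}w(x)|z-z'|^{1/2}.
\]
By Kolmogorov's criterion and $q\ge1$, the supremum of $|N|/(T^qw)$ over this square has $k$-th moment at most $CT^{-25}w(x)^{-50}$. Summing over squares gives
\[
\E\sup_{t\le T,\,x\in\R}\Big(\frac{|N_t(x)|}{T^qw(x)(1+x^+)^{1/10}}\Big)^k\le CT^{-23}.
\]
Let $\mcN$ be the supremum of $|N_t(x)|/(T^qw(x))$ over $t\le T$ and $x\le R_T^*(Y)$. By the Cauchy--Schwarz inequality, $\E\mcN\le CT^{0.1-0.23}\to0$.

Let $\mcM=\sup_{t\le T,\,x}Y_t(x)/(T^qw(x))$. Only $x\le R_T^*(Y)$ contributes, so $\mcM<\infty$ almost surely by \eqref{eq:moments}. The mild form gives $\mcM\le2+2\mcM^p+\mcN$. Therefore $\mcM\le(4+\mcN)^q$, which is \eqref{eq:height}.

Finally let $z=\max\{R(Y_T),c_0T\}$. Since $A=e^{\theta c_0}$, we have $w(x)\le2e^{\theta(z-x)/T}$ for $x<z$. Thus $Y_T\le(1+\mcN/4)^q\,\Psi_T(\cdot-z)$, and so $\rho_T(Y_T)\le z+qT\mcN/(4\theta)$. This proves \eqref{eq:xiR}.
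\end{proof}

\begin{lemma}\label{lem:concentration}
We have $c\in[c_0,\infty)$. If $Y_0=\Psi_T$, then as $T\to\infty$
\[
\xi_T\to c\ \text{ in }L^1,\qquad\big(R_T^*(Y)/T-c\big)^+\to0\ \text{ in }L^1,\qquad R(Y_T)/T\to c\ \text{ in probability}.
\]
\end{lemma}

\begin{proof}
The constant $c$ is finite by \eqref{eq:xiR}. Given $v>c$, choose $T_0$ with $\E\xi_{T_0}<v$. For $T\ge T_0$ we have $\Psi_T\le\Psi_{T_0}(\cdot-z_T)$, where $z_T=(qT_0/\theta)\log(T/T_0)=o(T)$. Lemma~\ref{lem:restart}, applied with the fixed profile $\Psi_{T_0}$ and time step $T_0$, gives $\bbP(R_T^*(Y)>z_T+vT)\to0$. Since $R_T^*(Y)/T$ is bounded in $L^2$, the second limit follows.

By \eqref{eq:xiR}, we then have $\E(\xi_T-c)^+\to0$. Since $\liminf\E\xi_T=c$, also $\E(\xi_T-c)^-\to0$. This is the first limit.

For each $m$ we have $\Psi_T\ge\one_{[-m,0)}$. So Proposition~\ref{prop:growth} shows that $\bbP(R(Y_T)\ge c_0T)\to1$, and the third limit follows from \eqref{eq:xiR}.
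\end{proof}

We next show that a small piece of the profile already attains the speed $c$. Let $C_1=5/c_1$, fix $0<\eta<\min(c,1/C_1)$, and put
\[
\Sigma_T=(\eta T)^q\one_{(-\eta T,\,\eta T)},\qquad T'=T-1+C_1\eta T.
\]

\begin{lemma}\label{lem:block}
As $T\to\infty$,
\[
\bbP_{\Sigma_T}\Big(Y_{T'}>(\eta T)^q\text{ on }[(c-2\eta)T,\,(c+2\eta)T]\Big)\to1.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the indicator of $((c-\eta)T,\infty)$, and put $\mcL_T(g)=-\log\E_ge^{-\la Y_{T-1},\phi\ra}$. By Proposition~\ref{prop:Y}, $\mcL_T$ is increasing and subadditive in $g$. It does not increase when $g$ is translated to the left.

\emph{Step 1: $\mcL_T(\Psi_T)\to\infty$.} Start from $\Psi_T$, and write $Y_{T-1}=g_1+g_2$ with $g_2=\phi Y_{T-1}$. Let $G$ be the event that $Y_{T-1}\le5^qT^qw$. By \eqref{eq:height}, $\bbP(G)\to1$. On $G$,
\[
g_1\le\Psi_{1,1}\big(\cdot-(c-\eta)T-C\log T\big).
\]
So for large $T$, Proposition~\ref{prop:support}(i) gives $\bbP_{g_1}(R(Y_1)\le(c-\eta/2)T)\ge1/2$ on $G$. Apply Proposition~\ref{prop:Y}(iii) with the test function that is infinite on $((c-\eta/2)T,\infty)$ and zero elsewhere, and apply part (iv) to $g_2$. For each $m$ we obtain
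\[
\bbP\big(R(Y_T)\le(c-\eta/2)T\big)\ge2^{-2-m/m_0}\,\bbP\big(G,\ \la Y_{T-1},\phi\ra\le m\big).
\]
The left-hand side tends to zero by Lemma~\ref{lem:concentration}. Hence $\la Y_{T-1},\phi\ra\to\infty$ in probability, as claimed.

\emph{Step 2: $\mcL_T(\Sigma_T)\to\infty$.} Let $B$ be the constant in Proposition~\ref{prop:support}(i) for \eqref{eq:Y}. The function $g_T=\Psi_T\one_{(-\infty,-3BT)}$ is at most $\Psi_{1,1}(\cdot+3BT-C\log T)$. With probability tending to one, the solution started from $g_T$ therefore stays supported in $(-\infty,0]$ up to time $T$. Thus $\mcL_T(g_T)\to0$.

The remainder $\Psi_T-g_T$ is at most $Ae^{3B\theta}T^q\one_{[-3BT,0]}$. It is bounded by a sum of $J$ translates of $\Sigma_T$ with centres in $(-\infty,0]$, where $J$ depends on $\eta$ but not on $T$. Consequently
\[
\mcL_T(\Psi_T)\le\mcL_T(g_T)+J\mcL_T(\Sigma_T),
\]
and the claim follows from Step 1.

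\emph{Step 3: regrowth.} Start from $\Sigma_T$. Since $\Sigma_T\le\Psi_T(\cdot-\eta T)$, Lemma~\ref{lem:concentration} shows that $R_T^*(Y)\le(c+2\eta)T$ with probability tending to one. By Step 2, the mass of $Y_{T-1}$ in $I=[(c-\eta)T,(c+2\eta)T]$ therefore tends to infinity in probability. Apply Proposition~\ref{prop:growth} over a further time $C_1\eta T$. With probability tending to one, $Y_{T'}\ge5(\eta T)^q$ on $[x-5\eta T,x+5\eta T]$ for some $x\in I$. This interval contains $[(c-2\eta)T,(c+2\eta)T]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cp}]
Well-posedness is part of Proposition~\ref{prop:Y}. We show that the statement holds with $c_p=c$. Since $\one_{(-\infty,0)}\le\Psi_t$, Lemma~\ref{lem:concentration} gives $\bbP(R(Y_t)>vt)\to0$ for every $v>c$.

For the lower bound, apply Proposition~\ref{prop:growth} with $I=[-m,0]$. It shows that $Y_{C_1\eta T}\ge\Sigma_T$ with probability tending to one. By Lemma~\ref{lem:block}, we then have $R(Y_t)\ge cT$ with probability tending to one, where $t=(1+2C_1\eta)T-1$. Since $\eta$ can be arbitrarily small, the proof is complete.
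\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}
Let $\sigma_n\downarrow0$, write $\delta_n=\delta_{\sigma_n}$, and define $(F_n,K_n)$ by \eqref{eq:scaling}. Then
\[
F_n(x)=(1+o(1))\,\frac{f(\delta_nx)}{f(\delta_n)},
\]
where the first factor does not depend on $x$. Since $p>0$, the uniform convergence theorem \cite[Theorem 1.5.2]{BGT87} gives $F_n(x)\to x^p$ uniformly on bounded subsets of $[0,\infty)$.

Fix $r\in(\max(p,1/2),1)$. Potter's bounds \cite[Theorem 1.5.6]{BGT87} give \eqref{eq:br}, uniformly in large $n$, for $x\le u_1/\delta_n$, where $u_1>0$ is a small constant. For larger $x$, we have $|F_n(x)|\le C/f(\delta_n)\le C\delta_n^{-r}\le Cx^r$. So $(F_n,K_n)$ is an approximating sequence. The speed of the rescaled equation is
\[
v_n=\delta_n\sigma_n^{-2}\,V(f,\sigma_n),
\]
and we must show that $v_n\to c$.

\begin{lemma}\label{lem:upper}
We have $\limsup_nv_n\le c$.
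\end{lemma}

\begin{proof}
Fix $T\ge\theta^2$, so that $T>2$. Let $X^n$ start from $\Psi_T\wedge K_n$, and let $Y$ start from $\Psi_T$. The function $K_n\one_{(-\infty,0)}$ lies below a translate of $\Psi_T$. Hence Lemma~\ref{lem:restart} gives
\begin{equation}\label{eq:upper}
v_n\le\E[\rho_T(X_T^n)^+]/T.
\end{equation}
By Proposition~\ref{prop:Y}(ii) and Skorokhod's theorem, we may assume that $X^n\to Y$ locally uniformly on $(0,\infty)\times\R$, almost surely. Put $\Theta=\max\{T\xi_T,\,R_T^*(Y)+2\}$. We claim that
\begin{equation}\label{eq:claim}
\big(\rho_T(X_T^n)-\Theta\big)^+\to0\quad\text{in probability}.
\end{equation}
We treat the two terms of \eqref{eq:rho} in turn.

Fix $i\in\Z$ and let $Q=Q(T,i)$. Since $F_n\to x^p$ locally uniformly, the hypothesis of Lemma~\ref{lem:cozero} holds for all small $\eps$ and large $n$. Hence
\begin{multline*}
\bbP\big(Y\equiv0\text{ on }Q,\ X_T^n\not\equiv0\text{ on }[i-1,i+1]\big)\\
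\le\bbP\Big(\sup_Q|X^n-Y|\ge\eps\Big)+\bbP\big([X^n]_Q\ge H\big)+CH^{10}\eps.
\end{multline*}
Let $n\to\infty$, then $\eps\downarrow0$, and then $H\to\infty$, using \eqref{eq:moments}. This shows that the left-hand side tends to zero. By Proposition~\ref{prop:support}, the variables $R(X_T^n)^+$ are tight, so it is enough to consider finitely many $i$. Therefore
\[
\bbP\big(R(X_T^n)>R_T^*(Y)+2\big)\to0.
\]

For the second term, consider $D_n(x)=e^{\theta x/T}X_T^n(x)/(AT^q)$ and take $z$ large. By Proposition~\ref{prop:support}, with probability close to one uniformly in $n$, we have $D_n=0$ on $[z,\infty)$ and $D_n\le e^{1/2}+\frac14<2$ on $(-\infty,-z]$. These regions contribute at most $(T/\theta)\log2\le c_0T$ to \eqref{eq:rho}. On $[-z,z]$ we have $\limsup_n\sup D_n\le e^{\theta\xi_T}$ by uniform convergence. This proves \eqref{eq:claim}.

By Proposition~\ref{prop:support}(ii), the variables $\rho_T(X_T^n)^+$ are uniformly integrable. Thus \eqref{eq:upper} and \eqref{eq:claim} give $\limsup_nv_n\le\E\Theta/T$. By Lemma~\ref{lem:concentration}, the right-hand side tends to $c$ as $T\to\infty$.
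\end{proof}

For the lower bound we use the following form of the contour estimate \cite[Theorem 4.1]{Durrett95}. Let each site $(i,l)\in\Z\times\Z_+$ with $i+l$ even be randomly open or closed. Suppose that any $m$ sites at mutual $\ell^\infty$-distance greater than $M$ are all closed with probability at most $\gamma^m$. If $\gamma$ is smaller than a positive constant depending only on $M$, then with probability at least $1/2$ there is an infinite path of open sites from $(0,0)$ with steps $(\pm1,1)$.

\begin{lemma}\label{lem:lower}
We have $\liminf_nv_n\ge c$.
\end{lemma}

\begin{proof}
Let $\eta$, $\Sigma_T$ and $T'$ be as in Lemma~\ref{lem:block}, and note that $T'\le2T$. Let $B$ be the constant in Proposition~\ref{prop:support}(i) for the approximating sequence, and put $B_1=3B+1$. Fix an integer $M\ge3B_1/\eta$, and choose $\gamma$ for this $M$ as above. None of these constants depends on $T$.

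Say that the solution of the $n$-th equation started from $\Sigma_T$ \emph{succeeds} if
\begin{enumerate}
\item[(a)] its support stays in $[-B_1T,B_1T]$ up to time $T'+1$, and
\item[(b)] at time $T'$ it exceeds $(\eta T)^q$ on $[(c-2\eta)T,(c+2\eta)T]$.
\end{enumerate}
By Proposition~\ref{prop:support}(i) and reflection, the probability of (a) tends to one as $T\to\infty$, uniformly in $n$. The event (b) is open. By Lemma~\ref{lem:block} and Proposition~\ref{prop:Y}(ii), we can therefore fix $T$ such that the probability of success is at least $1-\gamma$ for all large $n$. Fix such an $n$, with $K_n\ge(\eta T)^q$, and let $X$ be the solution started from $\Sigma_T$.

Put $x_{i,l}=(lc+i\eta)T$. Call $(i,l)$ \emph{occupied} if $X_{lT'}\ge\Sigma_T(\cdot-x_{i,l})$. Call it \emph{closed} if it is occupied but at least one of $(i\pm1,l+1)$ is not, and \emph{open} otherwise. We claim that, for any finite set $I$ of sites at level $l$ with mutual distances greater than $M$,
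\begin{equation}\label{eq:peierls}
\bbP\big(\text{all sites of }I\text{ are closed}\,\big|\,\mathcal F_{lT'}\big)\le\gamma^{|I|}.
\end{equation}

We may assume that all sites of $I$ are occupied. The event in \eqref{eq:peierls} then has indicator $\Phi(X_{(l+1)T'})$ for a decreasing function $\Phi$. Let $X^i$, $i\in I$, be independent solutions started from $\Sigma_T(\cdot-x_{i,l})$. Let $\zeta_i$ be the infimum of the times at which the support of $X^i$ is not contained in $[x_{i,l}-B_1T,x_{i,l}+B_1T]$. By continuity, it is still contained in this interval at time $\zeta_i$. Put
\[
\tilde X_t=\sum_{i\in I}X_t^i\,\one_{t<\zeta_i}.
\]
The summands have disjoint supports, and both coefficients of \eqref{eq:X} vanish at zero. So $\tilde X$ solves \eqref{eq:X} between consecutive times $\zeta_i$, and at these times it jumps down.

Let $\mathsf P_t$ be the transition semigroup of \eqref{eq:X}, and stop all times at $T'$. By uniqueness in law and the strong Markov property, the expectation of $\mathsf P_{T'-t}\Phi(\tilde X_t)$ is unchanged from just after one jump time to just before the next. By monotonicity, the jumps do not decrease it. Since $X_{lT'}\ge\tilde X_0$, we obtain
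\[
\mathsf P_{T'}\Phi(X_{lT'})\le\mathsf P_{T'}\Phi(\tilde X_0)\le\E\Phi(\tilde X_{T'}).
\]
If some $X^i$ succeeds, after translation by $x_{i,l}$, then $\Phi(\tilde X_{T'})=0$. By independence, the right-hand side is at most $\gamma^{|I|}$. This proves \eqref{eq:peierls}.

Conditioning on successive levels extends \eqref{eq:peierls} to the hypothesis of the contour estimate. The site $(0,0)$ is occupied, and so is every site on an open path from it. Hence, with probability at least $1/2$, $R(X_{lT'})\ge l(c-\eta)T$ for all $l$. Since $\Sigma_T$ lies below a translate of $K_n\one_{(-\infty,0)}$, monotonicity and Theorem~\ref{th:speed} give
\[
v_n\ge\frac{(c-\eta)T}{T'}\ge\frac{c-\eta}{1+C_1\eta}.
\]
This holds for all large $n$, and $\eta$ can be arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Lemmas~\ref{lem:upper} and~\ref{lem:lower} show that $v_n\to c=c_p$ along every sequence $\sigma_n\downarrow0$. This is the first assertion. If $f(u)\sim au^p$, we may take $\delta_\sigma=(\sigma^4/a)^{1/(1+p)}$, and then $\sigma^2/\delta_\sigma=a^{1/(1+p)}\sigma^{-2(1-p)/(1+p)}$.
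\end{proof}

\begin{thebibliography}{99}
\bibitem{AW78} D.~G. Aronson and H.~F. Weinberger. Multidimensional nonlinear diffusion arising in population genetics. \emph{Adv. Math.} 30 (1978).
\bibitem{BMS24} C. Barnes, L. Mytnik and Z. Sun. Effect of small noise on the speed of reaction-diffusion equations with non-Lipschitz drift. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024). arXiv:2107.09377.
\bibitem{BMS25} C. Barnes, L. Mytnik and Z. Sun. Wright--Fisher stochastic heat equations with irregular drifts. \emph{Probab. Theory Related Fields} (2025). arXiv:2402.11160.
\bibitem{BG90} C. Bezuidenhout and G. Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990).
\bibitem{BGT87} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BD97} \'E. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56 (1997).
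\bibitem{CD05} J.~G. Conlon and C.~R. Doering. On travelling waves for the stochastic Fisher--Kolmogorov--Petrovsky--Piscunov equation. \emph{J. Stat. Phys.} 120 (2005).
\bibitem{Durrett84} R. Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984).
\bibitem{Durrett95} R. Durrett. Ten lectures on particle systems. In \emph{Lecture Notes in Math.} 1608. Springer, 1995.
\bibitem{EK86} S.~N. Ethier and T.~G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{Iscoe88} I. Iscoe. On the supports of measure-valued critical branching Brownian motion. \emph{Ann. Probab.} 16 (1988).
\bibitem{KT26} J. Koskela and O. Tough. Well-posedness for Wright--Fisher SPDEs with measurable drift. arXiv:2609.23518, 2026.
\bibitem{LSS97} T.~M. Liggett, R.~H. Schonmann and A.~M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997).
\bibitem{MMQ11} C. Mueller, L. Mytnik and J. Quastel. Effect of noise on front propagation in reaction-diffusion equations of KPP type. \emph{Invent. Math.} 184 (2011).
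\bibitem{MMR21} C. Mueller, L. Mytnik and L. Ryzhik. The speed of a random front for stochastic reaction-diffusion equations with strong noise. \emph{Comm. Math. Phys.} 384 (2021).
\bibitem{MS95} C. Mueller and R.~B. Sowers. Random travelling waves for the KPP equation with noise. \emph{J. Funct. Anal.} 128 (1995).
\bibitem{MT94} C. Mueller and R. Tribe. A phase transition for a stochastic PDE related to the contact process. \emph{Probab. Theory Related Fields} 100 (1994).
\bibitem{Mytnik98} L. Mytnik. Weak uniqueness for the heat equation with noise. \emph{Ann. Probab.} 26 (1998).
\bibitem{Mytnik02} L. Mytnik. Stochastic partial differential equation driven by stable noise. \emph{Probab. Theory Related Fields} 123 (2002).
\bibitem{MW25} L. Mytnik and J. Weinberger. Weak existence and uniqueness for super-Brownian motion with irregular drift. arXiv:2509.10984, 2025.
\bibitem{MW26} L. Mytnik and J. Weinberger. Compact support property of super-Brownian motion with irregular drift. arXiv:2608.15616, 2026.
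\bibitem{Perkins02} E. Perkins. Dawson--Watanabe superprocesses and measure-valued diffusions. In \emph{Lecture Notes in Math.} 1781. Springer, 2002.
\bibitem{Shiga94} T. Shiga. Two contrasting properties of solutions for one-dimensional stochastic partial differential equations. \emph{Canad. J. Math.} 46 (1994).
\bibitem{Tribe95} R. Tribe. Large time behavior of interface solutions to the heat equation with Fisher--Wright white noise. \emph{Probab. Theory Related Fields} 102 (1995).
\end{thebibliography}

\end{document}
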